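# A short proof of the rank dichotomy for horospherical invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landesberg, Lee, Lindenstrauss and Oh classified the horospherically invariant Radon measures on the directional recurrent sets of an Anosov subgroup of a product of rank one groups. We give a short proof of their theorem. The rigidity part follows from compactness and the finite Vitali covering lemma, and it holds for every Zariski dense discrete subgroup. We also prove the dependence on the rank, which the earlier proofs quote, by an elementary random walk argument.

## 1. Introduction

### The theorem

Let $G=KAN$ be a connected semisimple real algebraic group without compact factors. Let $P=MAN$ be a minimal parabolic subgroup and $\mathfrak a^+\subset\mathfrak a=\operatorname{Lie}A$ the positive Weyl chamber. Let $\Gamma<G$ be a Zariski dense discrete subgroup, with limit set $\Lambda\subset G/P$ and limit cone $\mathcal L\subset\mathfrak a^+$.

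For $v\in\operatorname{int}\mathfrak a^+$ put $a_t=\exp(tv)$, so that $a_{-t}na_t\to e$ for $n\in N$ as $t\to+\infty$. Define
$$\mathcal R_v=\{x\in\Gamma\backslash G: xa_{t_i}\text{ is bounded for some }t_i\to+\infty\},\qquad \Lambda_v=\{gP:\Gamma g\in\mathcal R_v\}.$$
The set $\mathcal R_v$ is $P$-invariant. Invariant measures are always nonzero Radon measures. A measure is *carried* by a set if the complement is null.

The Iwasawa cocycle $\sigma$ is defined by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$. For $\psi\in\mathfrak a^*$, a finite measure $\nu$ on $G/P=K/M$ is *$\psi$-conformal* if
$$\nu(\gamma D)=\int_De^{-\psi(\sigma(\gamma,\xi))}\,d\nu(\xi)\qquad(\gamma\in\Gamma,\ D\text{ Borel}).$$
Let $\tilde\nu$ be the $M$-invariant lift of $\nu$ to $K$. Conformality says exactly that $e^{\psi(\log a)}d\tilde\nu(k)\,da\,dn$ is left $\Gamma$-invariant. The induced $N$-invariant measure on $\Gamma\backslash G$ is the *Burger–Roblin measure* of $\nu$.

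Let $\kappa$ be the Cartan projection. The growth indicator is $\psi_\Gamma(v)=\|v\|\inf_{\mathcal C}\tau_{\mathcal C}$. Here $\mathcal C$ ranges over open cones containing $v$, and $\tau_{\mathcal C}$ is the abscissa of convergence of $\sum_{\kappa(\gamma)\in\mathcal C}e^{-s\|\kappa(\gamma)\|}$.

The group $\Gamma$ is *Anosov* if it is word hyperbolic and $\partial\Gamma$ embeds equivariantly in $G/P$, with distinct points in general position. For such $\Gamma$ and $v\in\operatorname{int}\mathcal L$, let $\psi_v\ge\psi_\Gamma$ be the linear form with $\psi_v(v)=\psi_\Gamma(v)$. Let $\nu_v$ be the $\psi_v$-conformal probability measure on $\Lambda$, and $m_v^{\rm BR}$ its Burger–Roblin measure [Q, ELO].

**Theorem 1** ([LLLO, Theorem 1.1]). *Let $G=G_1\times\dots\times G_r$ be a product of simple real algebraic groups of rank one, none isomorphic to $\mathrm{SL}_2(\mathbb R)$, so that $P$ is connected. Let $\Gamma<G$ be Anosov and $v\in\operatorname{int}\mathfrak a^+$.*

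1. *If $r\le3$ and $v\in\operatorname{int}\mathcal L$, then $m_v^{\rm BR}$ is, up to scaling, the unique $N$-invariant measure carried by $\mathcal R_v$.*
2. *Otherwise $\mathcal R_v$ carries no $N$-invariant measure.*

### Previous proofs

The proof in [LLLO] follows Landesberg–Lindenstrauss [LL]. It obtains $P$-quasi-invariance from the Besicovitch covering theorem of Le Donne–Rigot, a maximal ratio inequality, a long quantitative covering argument inside $N$-orbits, and a density theorem of Guivarc'h–Raugi [GR]. It then quotes two further results. One is the Lee–Oh classification of conformal measures [LO1, LO2]. The other is the rank dichotomy of Burger–Landesberg–Lee–Oh [BLLO], which rests on local mixing [CS]. Sambarino [Sam] gave another proof of that dichotomy for $r\ne3$, using thermodynamic formalism.

Choi and Kim [CK1, CK2] have since classified all ergodic horospherical measures over the limit set of an Anosov group, with no directional assumption. They show that typical points fellow-travel translates of a loxodromic axis, and then obtain quasi-invariance from a squeezing property of that axis. To recover Theorem 1 this way, one also uses Benoist's non-arithmeticity theorem [B2], the ergodic decomposition of [LO2] to pass from $MN$ to $N$, and again [BLLO].

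### What is new

We prove the following two theorems without using any of the results in the preceding two paragraphs.

**Theorem A.** *Suppose $P$ is connected. For every Zariski dense discrete $\Gamma<G$ and every $v\in\operatorname{int}\mathfrak a^+$, the set $\mathcal R_v$ carries at most one $N$-invariant measure up to scaling. Such a measure is the Burger–Roblin measure of a conformal measure on $\Lambda$.*

**Theorem B.** *Let $G$ and $\Gamma$ be as in Theorem 1, and let $\nu$ be a $\psi$-conformal probability measure on $\Lambda$. There is $w\in\operatorname{int}\mathcal L$ such that for all $v\in\operatorname{int}\mathfrak a^+$:*

*(a) $\nu(\Lambda_v)=1$ if $r\le3$ and $v\in\mathbb R_+w$, and $\nu(\Lambda_v)=0$ otherwise;*

*(b) $\psi_\Gamma(v)<\psi(v)$ if $v\notin\mathbb R_+w$.*

*Proof of Theorem 1.* If $\mathcal R_v$ carries an invariant measure, Theorem A gives a conformal probability measure on $\Lambda$ carried by $\Lambda_v$. By B(a), $r\le3$ and $v\in\operatorname{int}\mathcal L$. This proves (2).

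Conversely, assume these two conditions and apply Theorem B to $\nu_v$. Part (b) gives $v\in\mathbb R_+w$, so by (a) the set $\mathcal R_v$ carries $m_v^{\rm BR}$. Uniqueness follows from Theorem A. ∎

The main simplification is the proof of Theorem A in §2, which replaces §§3–5 of [LLLO]. It needs no Besicovitch property, maximal inequality or estimates along axes, and it treats $M$ and $A$ together. It also needs neither rank one factors nor any hyperbolicity of $\Gamma$. To my knowledge Theorem A is new in this generality.

Theorem B is known from [LO1, BLLO]. **A reader who accepts it, as both earlier proofs do, needs only §2.** In §3 we give a new proof of it that uses no mixing, Markov partitions or transfer operators.

### Background used

We use textbook measure theory, ergodic theory and hyperbolic geometry [BH], and the following three results.

- **[B1]** Every nonempty closed $\Gamma$-invariant subset of $G/P$ contains $\Lambda$. The set $\Lambda$ is Zariski dense, and attracting fixed points of loxodromic elements of $\Gamma$ are dense in it. The cone $\mathcal L$ is the smallest closed cone containing the Jordan projections $\lambda(\gamma)=\lim\kappa(\gamma^m)/m$. It is convex and has nonempty interior.
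- **[GW, Theorem 1.8]** A representation of a hyperbolic group in a rank one group that has a continuous injective equivariant boundary map is a quasi-isometric embedding.
- **Central limit theorem** ([I]; [Bi, Theorem 21.1]). Let $(g_k)$ be i.i.d. and let $Y_k=F(g_k,g_{k+1},\dots)$ be square integrable random vectors with $\sum_j\|Y_1-\mathbb E(Y_1\mid g_1,\dots,g_j)\|_2<\infty$. Then $n^{-1/2}\sum_{k\le n}(Y_k-\mathbb EY_1)$ converges in law to a centred, possibly degenerate, Gaussian.

## 2. Proof of Theorem A

By the usual duality, $N$-invariant measures on $\Gamma\backslash G$ correspond to $\Gamma$-invariant measures on $G/N$. We work with the latter. Burger–Roblin measures then have the form
$$e^{\psi(\log a)}\,d\tilde\nu(k)\,da\quad\text{on }G/N=K\times A.\tag{1}$$

Put $L=MA$, a connected group, and let $U$ be the horospherical subgroup opposite to $N$. The product map identifies $U\times L\times N$ with the Zariski open set $UP$. For $g\in UP$, write $b(g)$ and $n(g)$ for its components in $L$ and $N$.

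Let $B\subset U$ be the exponential of an open ball about $0$, for an inner product making the root spaces orthogonal. The symmetric open sets $B_t=a_tBa_{-t}$ decrease to $\{e\}$ as $t\to+\infty$. Write $B_t^3=B_tB_tB_t$.

Note that $\Lambda_v\subset\Lambda$. Indeed, suppose $q_i=\gamma_i^{-1}ga_{t_i}\to q$ with $\gamma_i\in\Gamma$. Choose $\eta\in\Lambda\cap qUP$. Then $\gamma_i\eta=ga_{t_i}q_i^{-1}\eta\to gP$. We put $\tilde\Lambda=\{q\in G:qP\in\Lambda\}$.

The idea is as follows. An ergodic measure not of the form (1) lives, in each fibre of $G/N\to G/P$, on one coset of a proper subgroup of $L$. At a return time, a box is covered by boundedly many $\Gamma$-translates of a narrower box that avoids this coset. Vitali's lemma turns this into a contradiction. Using return times to produce small-scale moves comes from [LL]. Moves drawn from a finite subset of $\Gamma$ also appear in [CK1].

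### Three lemmas

The first lemma is in the spirit of Sarig's cocycle reduction theorem [Sar].

**Lemma 2.** *Let $\mu$ be an ergodic $\Gamma$-invariant measure on $G/N$. There are a closed subgroup $H\le L$ and a conull Borel set $E$ such that $x\in E$, $\ell\in L$ and $x\ell\in E$ imply $\ell\in H$. Moreover, if $H=L$, then $\mu$ has the form (1) with $\nu$ conformal.*

*Proof.* Disintegrate $\mu=\int\mu_\xi\,d\bar\mu(\xi)$ over $G/P$, where $\bar\mu$ is the image of a probability measure equivalent to $\mu$. For $x$ in the fibre over $\xi$, let $\mu^x$ be the Radon measure $D\mapsto\mu_\xi(xD)$ on $L$. Then $\mu^{x\ell}(D)=\mu^x(\ell D)$.

By uniqueness of disintegration, $\mu^{\gamma x}$ is proportional to $\mu^x$ for almost every $x$. Nonzero Radon measures modulo scaling form a countably separated space. So by ergodicity there is a measure $\mu^*$ for which $E=\{x:\mu^x\propto\mu^*\}$ is conull. The closed subgroup $H=\{\ell:\mu^*(\ell\,\cdot)\propto\mu^*\}$ has the required property.

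If $H=L$, then $\mu^*$ is a positive character times Haar measure, so it is proportional to $e^{\psi(\log a)}dm\,da$ for some $\psi\in\mathfrak a^*$. This gives (1). The measure $\nu$ is finite because $\mu$ is Radon, and conformal because $\mu$ is invariant. ∎

**Lemma 3** (Vitali). *Let $\alpha,\beta$ be Radon measures on $U$, let $D\subset U$ be Borel, and let $c>0$. Suppose that for each $u\in D$ there are arbitrarily large $t$ with $\alpha(uB_t^3)\le c\,\beta(uB_t)$. Then $\alpha(D)\le c\,\beta(D)$.*

*Proof.* Take a compact $C\subset D$ and an open $D'\supset D$. Cover $C$ by finitely many sets $uB_t\subset D'$ satisfying the inequality. Go through them in order of increasing $t$, keeping each set that is disjoint from those already kept. A discarded set lies in $uB_t^3$ for some kept $uB_t$. Summing over the kept sets gives $\alpha(C)\le c\,\beta(D')$. Conclude by regularity. ∎

The third lemma takes the place of the density theorems of [B2, GR]. Its first step is the familiar device of zooming in at an attracting fixed point; compare [W].

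**Lemma 4.** *If $H\subsetneq L$ is a closed subgroup and $q\in\tilde\Lambda$, then $\Gamma qB(L\setminus H)N=G$.*

*Proof.* Conjugating $\Gamma$, assume $q=e$. We first record two consequences of Zariski density.

*(i) An analytic function $\Phi$ on a connected neighbourhood of $eP$ that vanishes on $\Lambda$ is zero.*

Choose a loxodromic $\gamma=\varphi am\varphi^{-1}\in\Gamma$ whose attracting point $\varphi P$ lies in the neighbourhood. In the chart $X\mapsto\varphi\exp(X)P$, $X\in\mathfrak u$, it acts by the contraction $\operatorname{Ad}(am)$. Suppose $\Phi\ne0$. The Taylor terms of $\Phi$ that decay most slowly under $\operatorname{Ad}(a)$ form a nonzero polynomial $\Phi_0$, and $c^{-k}\Phi\circ\operatorname{Ad}(a^k)\to\Phi_0$ locally uniformly for some $c>0$. Letting $k\to\infty$ with $m^k\to e$ shows that $\Phi_0$ vanishes on $\Lambda$ throughout the chart. This contradicts the Zariski density of $\Lambda$.

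*(ii) $\Gamma\cap BP$ is Zariski dense in $G$.*

Take $\gamma$ as above with $\varphi\in BP$. For $h$ in the Zariski dense set $\Gamma\cap\varphi UP$, there is $k_0$ with $\gamma^kh\in BP$ for all $k\ge k_0$. The Zariski closure of the semigroup $\{\gamma^k:k\ge k_0\}$ is a group, so it contains $e$. Hence $h$ lies in the Zariski closure of $\Gamma\cap BP$.

Now suppose $y\notin\Gamma B(L\setminus H)N$. Then $b(z)\in H$ for all $z\in\Gamma y\cap BP$. Fix $h\in\Gamma\cap BP$, and consider $u\in B$ so close to $e$ that $hu\in BP$.

If $uP=zP$ with $z\in\Gamma y$, then $b(hz)=b(hu)b(z)$, so $b(hu)\in H$. Since $\overline{\Gamma yP}\supset\Lambda$, the same holds whenever $uP\in\Lambda$. Apply (i) to local coordinates of the analytic map $u\mapsto b(hu)H\in L/H$. It gives
$$b(hu)=b(h)\,b\big(n(h)\,u\,n(h)^{-1}\big)\in H\qquad\text{for all $u\in U$ near }e.$$

Let $\mathfrak h=\operatorname{Lie}H$, and let $\operatorname{pr}$ be the projection of $\mathfrak g=\mathfrak u\oplus\mathfrak l\oplus\mathfrak n$ onto $\mathfrak l$. Differentiating at $u=e$ gives $\operatorname{pr}(\operatorname{Ad}(n)\mathfrak u)\subset\mathfrak h$ for $n=n(h)$. This condition on $n$ is algebraic, so by (ii) it holds for all $n\in N$. Differentiating in $n$ gives $\operatorname{pr}[\mathfrak n,\mathfrak u]\subset\mathfrak h$.

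The subspace $\mathfrak u\oplus\operatorname{pr}[\mathfrak n,\mathfrak u]\oplus\mathfrak n$ is an ideal meeting every simple factor nontrivially, so it equals $\mathfrak g$. Thus $\mathfrak h=\mathfrak l$ and $H=L$, a contradiction. ∎

### The proof

By ergodic decomposition it suffices to treat ergodic measures carried by the preimage of $\Lambda_v$ in $G/N$. Let $\mu$ be one.

**Step 1: $\mu$ has the form (1).** Take $E$ and $H$ from Lemma 2, and suppose $H\ne L$.

Choose a compact $Q_0\subset\tilde\Lambda$ such that
$$Y=\{gN:\ \Gamma ga_t\text{ has an accumulation point in }\Gamma\backslash\Gamma Q_0\text{ as }t\to+\infty\}$$
has positive measure. Let $Q$ be a compact neighbourhood of $Q_0$ in $\tilde\Lambda$.

For each $(q,u)\in Q\times\overline{B^3}$, Lemma 4 gives $h\in\Gamma$ such that $q^{-1}h^{-1}qu$ lies in the open set $B(L\setminus H)N$. By compactness there are a finite set $F\subset\Gamma$, a compact set $W\subset L\setminus H$ and a compact neighbourhood $V$ of $e$ in $L$ with
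$$qB^3V\subset FqBWN\qquad\text{for all }q\in Q.\tag{2}$$
Shrink $V$ so that $V^{-1}W\cap H=\emptyset$ and $Q$ is a neighbourhood of $Q_0V^{-1}$ in $\tilde\Lambda$.

Choose $g\in G$ and a compact set $Y_0\subset E\cap Y\cap gUVN$ of positive measure. Let $D$ be the compact set of $u\in U$ for which $guVN$ meets $Y_0$. Define Radon measures on $U$ by
$$\alpha(C)=\mu(gCVN),\qquad\beta(C)=\mu(gCWN).$$
Then $\alpha(D)\ge\mu(Y_0)>0$. Also $\beta(D)=0$, because $gDWN\subset Y_0V^{-1}W$ is disjoint from $E$.

Let $u\in D$. By the choice of $V$, there are arbitrarily large $t$ with $gua_t=\gamma q$ for some $\gamma\in\Gamma$ and $q\in Q$. Since $a_t$ is central in $L$, (2) gives
$$guB_t^3VN=\gamma qB^3Va_{-t}N\ \subset\ \gamma FqBWa_{-t}N=(\gamma F\gamma^{-1})\,guB_tWN.$$
As $\mu$ is $\Gamma$-invariant, $\alpha(uB_t^3)\le|F|\,\beta(uB_t)$. Lemma 3 gives $\alpha(D)\le|F|\,\beta(D)=0$, a contradiction.

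**Step 2: uniqueness.** Let $\mu,\mu'$ be two such ergodic measures, given by $(\psi,\nu)$ and $(\psi',\nu')$ in (1). We may assume $\psi'(v)\ge\psi(v)$. Fix $g\in G$ and a compact neighbourhood $V$ of $e$ in $L$. This time put
$$\alpha(C)=\mu'(gCVN),\qquad\beta(C)=\mu(gCVN).$$

Let $Q\subset\tilde\Lambda$ be compact. If $gua_t\in\Gamma q$ with $q\in Q$, then
$$\alpha(uB_t^3)=e^{-t\psi'(v)}\mu'(qB^3VN),\qquad\beta(uB_t)=e^{-t\psi(v)}\mu(qBVN).$$
For $q\in Q$, the number $\mu'(qB^3VN)$ is bounded above. The number $\mu(qBVN)$ is bounded away from $0$, because $\operatorname{supp}\nu=\Lambda$. By Lemma 3, $\alpha\ll\beta$ on the set of $u$ with $gua_t\in\Gamma Q$ for arbitrarily large $t$.

As $Q$ grows, these sets exhaust an $\alpha$-conull set. So $\nu'\ll\nu$ in every chart $gUP$, and hence $\mu'\ll\mu$. The density is $\Gamma$-invariant, so it is constant. ∎

## 3. Proof of Theorem B

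We realise a piece of $\nu$ as the law of the limit of a random walk whose steps do not backtrack. Theorem B then becomes Pólya's dichotomy in $\mathfrak a/\mathbb Rv\cong\mathbb R^{r-1}$. Viewing it as a recurrence problem in this quotient is also the starting point of [Sam].

### Shadows

Scale the symmetric space $(X_i,o_i)$ of $G_i$ to be CAT$(-1)$. Identify $\mathfrak a$ with $\mathbb R^r$ so that $\kappa_i(g)=\operatorname{dist}(o_i,go_i)$. By [GW], each orbit map $\Gamma\to X_i$ is a quasi-isometric embedding. Together they identify $\partial\Gamma$ with $\Lambda$.

Write $|g|$ for word length and $(\cdot|\cdot)$ for the Gromov product at $e$ on $\Gamma\cup\Lambda$. Give $\Lambda$ a visual metric comparable to $\theta^{(\cdot|\cdot)}$, with $\theta<1$ so close to $1$ that the maps $\Lambda\to\partial X_i$ are Lipschitz.

The shadow $S_R(g)$ is the set of endpoints of geodesic rays from $e$ passing within $R$ of $g$. Up to a bounded change of $R$, it is $g\{\xi:(g^{-1}|\xi)\le R\}$. We use the following standard facts, with constants depending on $R$.

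- **(S1)** The shadows $S_R(g)$ with $|g|=n$ cover $\Lambda$ with bounded multiplicity and have diameter $O(\theta^n)$. If $|g'|\ge|g|$ and $S_R(g')$ meets $S_R(g)$, then $S_R(g')\subset S_{R'}(g)$, where $R'$ depends only on $R$.
- **(S2)** Each $g$ acts on $\Lambda$ with Lipschitz constant $O(\theta^{-|g|})$. On $g^{-1}S_R(g)$, the function $\sigma(g,\cdot)-\kappa(g)$ is bounded and Lipschitz, uniformly in $g$. In particular $\nu(S_R(g))=O(e^{-\psi(\kappa(g))})$.
- **(S3)** We have $\xi\in\Lambda_v$ if and only if, for some $R$, infinitely many $g\in\Gamma$ satisfy $\xi\in S_R(g)$ and $\operatorname{dist}(\kappa(g),\mathbb Rv)\le R$.

Here (S1) follows from thinness of triangles. For (S2), use $\sigma_i(g,\xi)=\kappa_i(g)-2(g^{-1}o_i|\xi_i)_{o_i}$. The last product is bounded by the Morse lemma, and $\xi_i\mapsto e^{-(x|\xi_i)}$ is $1$-Lipschitz for the visual metric of a CAT$(-1)$ space [NS]. For (S3), write $\xi=kP$ with $k\in K$. Then $ka_to_i$ is the point at distance $tv_i$ along the ray from $o_i$ to $\xi_i$, and we apply the Morse lemma in each factor.

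### The random walk

Choose $\gamma_0\in\Gamma$ and an open set $\mathcal U\subset\Gamma\cup\Lambda$ meeting $\Lambda$ with $\gamma_0\mathcal U\cap\mathcal U=\emptyset$. Choose a Lipschitz function $f\ge0$ on $\Lambda$ with support $\Delta\subset\mathcal U$ and $\int f\,d\nu=1$. Put $\nu_0=f\nu$.

For $g\in\Gamma$, choose $\hat g\in\{g,g\gamma_0^{-1}\}$ with $\hat g^{-1}\notin\mathcal U$. Then $(\hat g^{-1}|\eta)\le D$ for all $\eta\in\Delta$, with $D$ independent of $g$. So we can fix $R$ such that $\hat g\Delta\subset S_R(\hat g)\cap S_R(g)$ for all $g$. Write $S(g)=S_R(g)$.

The density $f_g$ of $\hat g_*\nu_0$ with respect to $\nu$ is given by $f_g(\hat g\eta)=f(\eta)e^{\psi(\sigma(\hat g,\eta))}$. From (S2) and $\int f_g\,d\nu=1$ we get
$$f_g\le Ce^{\psi(\kappa(g))}\mathbf 1_{S(g)},\qquad\operatorname{Lip}f_g\le Ce^{\psi(\kappa(g))}\theta^{-|g|},\qquad\nu(S(g))\asymp e^{-\psi(\kappa(g))}.\tag{3}$$

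For an integer $T\ge1$, let $\Gamma_T$ be the set of $g$ with $|g|\in\{T,2T,\dots\}$ and $f\ge\frac14$ on $S(g)$. Then
$$\Gamma=J\,\Gamma_T\,J\quad\text{for some finite }J\subset\Gamma.\tag{4}$$
To see this, take $g\in\Gamma$ and $\xi\in S(g)$. By minimality, $f(x\xi)>\frac12$ for some $x$ in a fixed finite subset of $\Gamma$. A ray from $e$ to $x\xi$ contains a point $g'$ at bounded distance from $xg$ with $|g'|$ a positive multiple of $T$. Except for finitely many $g$, the shadow $S(g')\ni x\xi$ is so small that $g'\in\Gamma_T$.

The next lemma is a variant of the construction of Connell–Muchnik [CM]; see also [LNP, Appendix A].

**Lemma 5.** *There is a probability measure $p$ on $\Gamma$ with a finite exponential moment such that:*

1. *$\nu_0=\sum_\gamma p(\gamma)\,\gamma_*\nu_0$.*
2. *$\kappa(\Gamma)$ lies within bounded distance of $\kappa(\operatorname{supp}p)$.*
3. *For some $R'$, every $g$ in the semigroup $\Sigma$ generated by $\operatorname{supp}p$ satisfies $g\Delta\subset\Delta\cap S_{R'}(g)$, and $|g\gamma|>|g|$ for all $\gamma\in\operatorname{supp}p$.*

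*Proof.* We subtract multiples of the $f_g$ from $f$ greedily, at scales $T,2T,\dots$. Put $F_0=f$ and
$$F_k=F_{k-1}-\sum_{|g|=kT}p_gf_g,\qquad p_g=c\,\nu(S(g))\inf_{S(g)}F_{k-1}.$$
By (3) and (S1), we can fix $c\in(0,1)$, independently of $T$, so that $F_k\ge\frac12F_{k-1}\ge0$. Let $m_k=\int F_k\,d\nu$, so that $\sum_{|g|=kT}p_g=m_{k-1}-m_k$.

Consider the seminorm $\omega_n(F)=\sum_{|g|=n}\nu(S(g))\operatorname{osc}_{S(g)}F$. By (3), (S1) and (S2), we have $\omega_n(f)\le C\theta^n$, and $\omega_n(f_g)\le C\theta^{n-|g|}$ for $n\ge|g|$. Hence
$$\omega_{kT}(F_{k-1})\le C\theta^{kT}+C\sum_{j=1}^{k-1}\theta^{(k-j)T}m_{j-1}.$$
Since the shadows cover $\Lambda$, we also have
$$m_k\le(1-c)\,m_{k-1}+c\,\omega_{kT}(F_{k-1}).$$

Put $\tau=1-c/2$, and take $T$ so large that $C\sum_{i\ge1}(\theta^T/\tau)^i\le\frac12$. If $m_j\le\tau^j$ for all $j<k$, the first inequality gives $\omega_{kT}(F_{k-1})\le\frac12\tau^{k-1}$, and the second gives $m_k\le\tau^k$. So $m_k\le\tau^k$ for all $k$.

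Therefore $p=\sum_gp_g\delta_{\hat g}$ is a probability measure with an exponential moment, and item 1 holds. Since $F_k\ge2^{-k}f$, we have $p_g>0$ for $g\in\Gamma_T$. So (4) gives item 2.

Item 1 gives $\Sigma\Delta\subset\Delta$, because $\Delta=\operatorname{supp}\nu_0$. Let $\delta$ be a hyperbolicity constant for the Gromov product on $\Gamma\cup\Lambda$. For $T$ large, we show by induction that $(g^{-1}|\eta)\le D+\delta$ for all $g\in\Sigma$ and $\eta\in\Delta$. This holds for $g\in\operatorname{supp}p$.

Assume it for $g$, and let $\gamma\in\operatorname{supp}p$. The product $(\gamma|\gamma\eta)\ge|\gamma|-O(1)$ is large, while $(g^{-1}|\gamma\eta)\le D+\delta$. So $(g^{-1}|\gamma)\le D+2\delta$. It follows that $|g\gamma|>|g|$, and that $((g\gamma)^{-1}|\gamma^{-1})=|\gamma|-(g^{-1}|\gamma)$ is large. Since $(\gamma^{-1}|\eta)\le D$, we get $((g\gamma)^{-1}|\eta)\le D+\delta$. This proves item 3. ∎

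Item 3, (S2) and the cocycle identity give
$$\kappa(gg')=\kappa(g)+\kappa(g')+O(1)\qquad(g,g'\in\Sigma).\tag{5}$$

Let $g_1,g_2,\dots$ be independent with law $p$. Put $x_n=g_1\cdots g_n$ and $Z_n=\kappa(x_n)$. The nested sets $x_n\Delta$ have diameter $O(\theta^n)$ and shrink to a random point $\xi$. By item 1, $\xi$ has law $\nu_0$.

The sequence $Y_k=\sigma(g_k,x_k^{-1}\xi)$ has the form $F(g_k,g_{k+1},\dots)$ and is square integrable. By (S2), $Z_n=Y_1+\dots+Y_n+O(1)$, and $g_1,\dots,g_j$ determine $Y_1$ up to $O(\theta^j)$. Put $w=\mathbb EY_1$. Birkhoff's theorem and the central limit theorem give
$$Z_n/n\to w\ \text{ a.s.},\qquad(Z_n-nw)/\sqrt n\to\text{a centred Gaussian in law}.\tag{6}$$

The points $x_n$ lie within bounded distance of a ray from $e$ to $\xi$. So for each fixed $R''$,
$$\xi\in S_{R''}(g),\quad|x_n|\le|g|<|x_{n+1}|\quad\Longrightarrow\quad\kappa(g)=Z_n+O(|g_{n+1}|).\tag{7}$$

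We need one more estimate. It adapts Erdős's Littlewood–Offord argument [E], using Lubell's random chains [Lu].

**Lemma 6.** *Let $\pi:\mathfrak a\to\mathbb R^d$ be linear and onto, with $d\ge1$. Then $\mathbb P(\|\pi Z_n\|\le\rho)\le C\rho^dn^{-d/2}$ for all $\rho,n\ge1$.*

*Proof.* Let $h_0,\dots,h_d\in\operatorname{supp}p$ and $e_j=\pi\kappa(h_j)-\pi\kappa(h_0)$. By (5), changing one letter $g_k$, $k\le n$, from $h_0$ to $h_j$ changes $\pi Z_n$ by $e_j$, up to an error of norm at most $C_1$. Here $C_1$ does not depend on the $h_j$.

Choose $\gamma_1,\dots,\gamma_d\in\Gamma$ such that the $\pi\lambda(\gamma_j)$ form a basis. Fix $h_0$, and use Lemma 5(2) to choose $h_j$ with $\kappa(h_j)=m\lambda(\gamma_j)+o(m)$. For $m$ large,
$$\Big\|\sum_js_je_j\Big\|\ge(C_1+1)\|s\|_1\qquad(s\in\mathbb R^d).$$

Let $I_j$ be the set of $k\le n$ with $k\equiv j\pmod d$ and $g_k\in\{h_0,h_j\}$. For some $c>0$, all the $I_j$ have size at least $cn$, outside an event of exponentially small probability. Condition on such sets $I_j$ and on all letters outside them.

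The remaining letters can be sampled as follows. Order each $I_j$ uniformly at random. Draw independent binomial variables $s_j$ with parameters $|I_j|$ and $p(h_j)/(p(h_0)+p(h_j))$. Put $h_j$ in the first $s_j$ places of $I_j$, and $h_0$ in the rest.

Condition also on the orders. Then $\pi Z_n=\Phi(s)$ depends only on $s=(s_1,\dots,s_d)$. Changing one letter at a time shows that $\|\Phi(s)-\Phi(s')\|\ge\|s-s'\|_1$. So only $O(\rho^d)$ values of $s$ satisfy $\|\Phi(s)\|\le\rho$, and each has probability $O(n^{-d/2})$. ∎

### The proof

**The drift $w$ lies in $\operatorname{int}\mathcal L$.** Otherwise there is a linear form $\phi\ne0$ with $\phi\ge0$ on $\mathcal L$ and $\phi(w)\le0$. By (5), $Z_n=\lambda(x_n)+O(1)$, so $\phi(Z_n)$ is bounded below. Its mean $n\phi(w)+O(1)$ is bounded above. So $\mathbb E|\phi(Z_n)|$ is bounded, which contradicts Lemma 6 with $d=1$.

**Part (a).** The set $\Lambda_v$ is $\Gamma$-invariant, and the translates of $\{f>0\}$ cover $\Lambda$. So it suffices to prove (a) for $\nu_0$, the law of $\xi$. Let $\pi:\mathfrak a\to\mathbb R^{r-1}$ be linear with kernel $\mathbb Rv$.

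*Transience.* Almost surely $|g_{n+1}|=O(\log n)$, by the exponential moment. So by (S3) and (7), almost surely on the event $\xi\in\Lambda_v$,
$$\|\pi Z_n\|\le(\log n)^2\quad\text{for infinitely many }n.$$
If $v\notin\mathbb R_+w$, this has probability $0$ by (6). If $r\ge4$, it has probability $0$ by Lemma 6 and the Borel–Cantelli lemma.

*Recurrence.* Let $r\le3$ and $v\in\mathbb R_+w$, and view $\mathbb R^{r-1}$ inside $\mathbb R^2$. By (S3) it suffices to show that $\mathbb P(\|\pi Z_n\|\to\infty)=0$. We follow Chung–Ornstein [CO].

Suppose this probability is positive. Let $C_0$ bound the image under $\pi$ of the error in (5). Then for some $k$, the events
$$E_n=\{\|\pi\kappa(g_{n+1}\cdots g_{n+m})\|>C_0+2\text{ for all }m\ge k\}$$
have a common probability $q>0$.

Let $I$ be a unit square. By (5), at most $k$ of the events $\{\pi Z_n\in I\}\cap E_n$ can occur together. Since $E_n$ is independent of $Z_n$, we get $\sum_n\mathbb P(\pi Z_n\in I)\le k/q$. Hence $\sum_n\mathbb P(\|\pi Z_n\|<\rho)=O(\rho^2)$ for $\rho\ge1$.

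On the other hand, by (6), $\pi Z_n/\sqrt n$ converges in law to a centred Gaussian $\mathcal N$ in $\mathbb R^2$. Even if $\mathcal N$ is degenerate, $\mathbb P(\|\mathcal N\|<s)\ge cs^2$ for $0<s\le1$. Fatou's lemma gives
$$\liminf_{\rho\to\infty}\frac1{\rho^2}\sum_{n\ge0}\mathbb P(\|\pi Z_n\|<\rho)
=\liminf_{\rho\to\infty}\int_0^\infty\mathbb P\big(\|\pi Z_{\lfloor t\rho^2\rfloor}\|<\rho\big)\,dt\ \ge\ \int_1^\infty\frac ct\,dt=\infty.$$
This is a contradiction.

**Part (b).** Let $v\notin\mathbb R_+w$, and choose a linear form $\phi$ with $\phi(w)<0<\phi(v)$. By (5), there is $C$ such that $u_n=\mathbb E\,e^{s(\phi(Z_n)+C)}$ is finite and submultiplicative in $n$ for all small $s>0$. Fix $n_0$ with $\mathbb E\phi(Z_{n_0})+C<0$. For small $s>0$ we then have $u_{n_0}<1$, so $\sum_nu_n<\infty$.

By (S1), (7) and independence, for small $s>0$,
$$\sum_g\nu_0(S(g))\,e^{s\phi(\kappa(g))}=\mathbb E\sum_{g:\ \xi\in S(g)}e^{s\phi(\kappa(g))}\le C'\,\mathbb E\big(|g_1|e^{C's|g_1|}\big)\sum_{n\ge0}u_n<\infty.$$
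For $g\in\Gamma_T$ we have $\nu_0(S(g))\ge\frac14\nu(S(g))\asymp e^{-\psi(\kappa(g))}$. With (4), this gives
$$\sum_{g\in\Gamma}e^{-(\psi-s\phi)(\kappa(g))}<\infty.$$
By the definition of the growth indicator, $\psi_\Gamma(v)\le\psi(v)-s\phi(v)<\psi(v)$. ∎
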